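# A short proof of Orlov's realization theorem for finite-dimensional DG algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov proved that a finite-dimensional DG algebra with separable semisimple part is the derived endomorphism algebra of a perfect complex on a smooth projective scheme with a full separable semi-exceptional collection. He also proved a converse and a smoothness criterion. We give a short proof of all three statements over an arbitrary field. The main input of the earlier proofs, Orlov's gluing theorem, is replaced by an explicit construction: tensor with the Koszul complex of a projective space, truncate, and projectivize.

## 1. The theorem and earlier proofs

Let $k$ be any field, and let ⟨$P$⟩ denote the thick subcategory generated by an object $P$. A *separable algebra* is a finite-dimensional algebra, concentrated in degree 0, that becomes a product of matrix algebras over a finite Galois extension of $k$.

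A sequence $G_1,\dots,G_n$ is a *separable semi-exceptional collection* if each $\operatorname{Ext}^*(G_i,G_i)$ is a separable algebra and $\operatorname{Ext}^*(G_j,G_i)=0$ for $j>i$. It is *full* if $\langle\bigoplus G_i\rangle$ is the whole category.

Let $R$ be a finite-dimensional DG algebra, let $J$ be the radical of its underlying algebra, and put $J_+=J+dJ$. Following [O20, Def. 2.11], $R$ has *separable semisimple part* if $\operatorname{perf}(R/J_+)\simeq\operatorname{perf}S$ for a separable algebra $S$. Here and below, $\simeq$ between categories means quasi-equivalence of DG categories.

**Theorem** (Orlov [O20, Thm. 3.3 and Cor. 3.4]).

**(a)** *Let $R$ be a finite-dimensional DG algebra with separable semisimple part. There are a smooth projective scheme $V$ with a full separable semi-exceptional collection and a perfect complex $\mathcal E$ on $V$ such that $\operatorname{REnd}(\mathcal E)$ is quasi-isomorphic to $R$. In particular, $\operatorname{perf}R\simeq\langle\mathcal E\rangle\subset\operatorname{perf}V$.*

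**(b)** *Conversely, let $V$ be smooth projective with such a collection. Let $\mathcal C\subset\operatorname{perf}V$ be an idempotent complete full triangulated subcategory with a classical generator. Then $\mathcal C\simeq\operatorname{perf}R$ for some $R$ as in (a).*

**(c)** *If $\mathcal C$ is as in (b) and $\mathcal C\simeq\operatorname{perf}R$, then $R$ is smooth if and only if $\mathcal C$ is admissible.*

### Earlier proofs

Orlov first embeds $\operatorname{perf}R$ in the perfect derived category of a DG Auslander algebra. He then applies his gluing theorem [O16, Thms. 4.11 and 4.15, Rem. 4.14], starting from Severi–Brauer varieties. For (b) and (c) he uses the Bondal–Van den Bergh representability theorem [BV] and the Lunts–Schnürer smoothness criterion [LS].

Raedschelders, Rizzardo and Van den Bergh [RRV, §3] gave a much shorter, filtered version of the Auslander step, in the spirit of Kuznetsov and Lunts [KL, §5]. They still invoke the gluing theorem. Over an algebraically closed field one can instead invoke Orlov's realization of exceptional collections by line bundles [O16, Thm. 5.8], as Raedschelders and Stevenson do for connective algebras [RS].

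These are the simplest routes I know. Both leave the geometry to [O16]. That paper develops gluing of DG categories via quasi-functors and builds towers of projective bundles by induction on the length of a complex. Its general gluing theorem also uses blow-ups.

### What is new

1. **A closed formula for the geometric step** (Lemma 1). One truncated Koszul complex replaces the induction on the length of a complex. It produces an actual chain map, so all algebra actions remain strict and no gluing formalism is needed.
2. **Arbitrary fields without the gluing theorem** (Proposition 3). One tensor product $U^\vee\otimes_S N$ handles non-split separable algebras. Starting from one form of a product of projective spaces, $V$ is built using only products and ordinary projective bundles.
3. **Direct proofs of (b) and (c).** Both follow from the elementary resolution lemma already needed for (a), without representability theorems or smoothness criteria.

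The other ideas are known, and I prove them in the form needed. Representing a new exceptional object by $\mathcal O(1)$ on a projective bundle is due to Orlov [O15, O16]. Over an affine base, Eisenbud and Schreyer [ES] showed that every finite free complex is the direct image of a vector bundle on projective space. Lemma 2 is a standard Galois descent argument; compare [BDM]. Finite-dimensional models of exceptional collections appear in [Bo] and [O20, Cor. 2.9]. Section 5 applies the construction of [KL, RRV] to Orlov's internal DG radical.

## 2. Conventions

Modules are right DG modules unless stated otherwise. We write $\operatorname{Hom}$ for the ordinary Hom complex and $\operatorname{Ext}^*$ for morphisms in the derived category. Besides basic homological algebra, we use three standard facts.

* **Morita theory** [Ke]. For an object $P$ in the derived category of a DG algebra or a scheme, $\langle P\rangle\simeq\operatorname{perf}\operatorname{REnd}(P)$. A quasi-isomorphism of DG algebras identifies their derived categories and their DG categories of perfect modules.
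* **Projective bundles** [O92]. Let $\rho:\mathbb P(F)\to X$ be the bundle of rank one quotients of a vector bundle $F$ of rank $r\ge2$. Then $R\rho_*$ sends $\mathcal O(-1),\mathcal O,\mathcal O(1)$ to $0,\mathcal O,F$. The subcategories $\rho^*\operatorname{perf}X\otimes\mathcal O(i)$, for $0\le i<r$, form a semiorthogonal decomposition.
* **Künneth** [BV, §3.4]. For smooth projective $X$ and $Z$, the Ext groups of box products are the tensor products of the Ext groups. A box product of classical generators classically generates $\operatorname{perf}(X\times Z)$.

Call a smooth projective scheme $X$ **good** if $H^*(X,\mathcal O)=k$ and $X$ has a full separable semi-exceptional collection. By the last two facts, good schemes are closed under products and projective bundles. Pullback along each of the resulting projections is fully faithful.

Let $P$ be a DG module or a complex of sheaves, equipped with a DG algebra map $A\to\operatorname{Hom}(P,P)$. We say that $P$ **realizes** $A$ if
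$$H^*A\to\operatorname{Ext}^*(P,P)$$
is bijective. In that case $A$ is quasi-isomorphic to $\operatorname{REnd}(P)$, so $\operatorname{perf}A\simeq\langle P\rangle$. To see this, take an h-injective resolution of $P$ among objects with an $A$-action [Ke, St]. It remains h-injective after forgetting the action, because $A\otimes_k-$ is exact.

The following observation is immediate from the definition.

> **(∗)** Suppose that $P$ realizes $A$, that $G$ realizes $S$, and that $\operatorname{Ext}^*(G,P)=0$. Let $M\to\operatorname{Hom}(P,G)$ be a map of DG $(S,A)$-bimodules inducing $H^*M\cong\operatorname{Ext}^*(P,G)$. Then $P\oplus G$ realizes $\begin{pmatrix}A&0\\ M&S\end{pmatrix}$.

An $A$-module is **strictly perfect** if it has a finite filtration by DG submodules whose quotients are direct summands of finite sums of shifts of $A$. Such a filtration splits as a filtration of graded modules. Strictly perfect modules are therefore h-projective and perfect.

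## 3. The geometric construction

**Lemma 1.** *Let $T$ be a bounded complex of vector bundles on a good scheme $X$. There are a composite $\pi:Y\to X$ of two projective bundles, a bounded complex $L$ of vector bundles on $Y$, and a chain map $\pi^*T\to L$ such that:*

* *$L$ is quasi-isomorphic to a shift of a line bundle;*
* *the adjoint map $T\to R\pi_*L$ is an isomorphism;*
* *$R\pi_*L^\vee=0$.*

*Proof.* After a shift, $T$ lies in degrees $0,\dots,m$ with $m\ge1$. Let $K$ be the exact Koszul complex on $\mathbb P^m$, with
$$K^{-j}=\Lambda^j\big(\mathcal O(-1)^{\oplus(m+1)}\big),\qquad 0\le j\le m+1.$$
On $X\times\mathbb P^m$ put
$$C=(T\boxtimes K)^{\ge0}\ \oplus\ \mathcal O_{\mathbb P^m}(-1)^{\oplus2}.$$
Here $(\ )^{\ge0}$ discards the terms of negative total degree, and the second summand is in degree 0.

Let $p:X\times\mathbb P^m\to X$ be the projection. Then $p^*T=T\boxtimes K^0$ is a subcomplex of $C$. The terms of the quotient are sums of copies of $\mathcal O_{\mathbb P^m}(-1)$ and of $T^i\boxtimes K^{-j}$ with $1\le j\le i\le m$. All of these are killed by $Rp_*$. Hence $T\cong Rp_*C$.

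Since $T\boxtimes K$ is exact, $C$ is exact in positive degrees. As $C$ is a bounded complex of vector bundles, $F=\ker(C^0\to C^1)$ is a subbundle of $C^0$, and $F\to C$ is a quasi-isomorphism. The second summand of $C$ ensures that $F$ has rank at least 2.

Let $\rho:Y=\mathbb P(F)\to X\times\mathbb P^m$, and set
$$\pi=p\rho,\qquad F'=\ker\big(\rho^*F\to\mathcal O_Y(1)\big),\qquad L=\rho^*C/F'.$$
In the derived category, the quotient map $\rho^*C\to L$ is the map $\rho^*F\to\mathcal O_Y(1)$. Therefore $C\cong R\rho_*L$ and $R\rho_*L^\vee=0$. The composite $\pi^*T\to\rho^*C\to L$ has the required properties. ∎

**Lemma 2.** *Every separable algebra $S$ is realized by a vector bundle $U$ on a good scheme $Z$.*

*Proof.* Choose a finite Galois extension $k'/k$, of degree $g$, with $S_{k'}=\prod_a\operatorname{End}(W_a)$. Put $d_a=\dim W_a$.

Let $Z$ parametrize the locally free $S$-linear quotients $S^{\oplus2}\otimes\mathcal O\to U$ whose geometric fibres contain each simple module exactly once. The $S$-linear quotients of rank $\sum d_a$ form a closed subscheme of a Grassmannian. The scheme $Z$ is open and closed in it, so $Z$ is projective. By Morita equivalence,
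$$Z_{k'}=\prod_a\mathbb P^{2d_a-1},\qquad U_{k'}=\bigoplus_aW_a\otimes\mathcal O_a(1).$$
By flat base change, $Z$ is smooth, $H^*(Z,\mathcal O)=k$, and $U$ realizes $S$.

It remains to find a full collection on $Z$. The line bundles $\mathcal O(\alpha)$ with $0\le\alpha_a<2d_a$ are exceptional and generate $\operatorname{perf}Z_{k'}$. Among them, $\operatorname{Ext}^*(\mathcal O(\alpha),\mathcal O(\beta))=0$ unless $\alpha_a\le\beta_a$ for all $a$. Let $B_t$ be the sum of those with $\sum\alpha_a=t$. Then $B_0,B_1,\dots$ is a full separable semi-exceptional collection on $Z_{k'}$.

Since $U$ is defined over $k$, the Krull–Schmidt theorem shows that the Galois group permutes the $\mathcal O_a(1)$ and preserves their multiplicities $d_a$. It therefore fixes each $B_t$ up to isomorphism. For $q:Z_{k'}\to Z$ this gives $q^*q_*B_t\cong B_t^{\oplus g}$. By flat base change, the $q_*B_t$ form a separable semi-exceptional collection. It is full because each perfect complex $P$ is a summand of $q_*q^*P$. ∎

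**Proposition 3.** *Suppose that $A$ is realized by a bounded complex $E$ of vector bundles on a good scheme $X$. Let $S$ be separable, and let $M$ be an $(S,A)$-bimodule that is strictly perfect over $A$. Then $\begin{pmatrix}A&0\\ M&S\end{pmatrix}$ is also realized by a bounded complex of vector bundles on a good scheme.*

*Proof.* The complex $N=M\otimes_AE$ is a bounded complex of vector bundles with a left $S$-action. The bimodule map $M\to\operatorname{Hom}(E,N)$, $m\mapsto m\otimes-$, induces
$$H^*M\cong\operatorname{Ext}^*(E,N).\tag{1}$$
Indeed, this holds for the module $A$ by hypothesis, and hence for every strictly perfect $A$-module by the five lemma.

Take $(Z,U)$ from Lemma 2. From now on we omit pullbacks from the notation. On $X\times Z$ put
$$T=U^\vee\otimes_SN.$$
Since $S$ is separable, the tensor product over $S$ is a functorial direct summand of the ordinary tensor product. In particular, $T$ is a bounded complex of vector bundles.

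The action map $S\otimes\mathcal O_Z\to U\otimes U^\vee$ is a map of $S$-bimodules, and it is an isomorphism on $H^*(Z,-)$. Applying $-\otimes_SN$ gives an $S$-linear chain map
$$N\to U\otimes T,$$
where $S$ acts on the target through $U$. By Künneth and the direct summand property, this map becomes an isomorphism after derived pushforward to $X$.

Apply Lemma 1 to $T$, obtaining a good scheme $Y$, a map $\pi:Y\to X\times Z$, and a complex $L$. Let $f:Y\to X$ be the projection, and put $G=U\otimes L$. The $S$-linear chain map $N\to U\otimes T\to G$ on $Y$ induces
$$N\cong Rf_*G.\tag{2}$$

We now check the hypotheses of (∗) on $Y$.

* The pullbacks from $X$ and from $Z$ are fully faithful, and $-\otimes L$ is an autoequivalence. So $E$ realizes $A$ and $G$ realizes $S$.
* We have $\operatorname{Ext}^*(G,E)=H^*(X\times Z,\ E\otimes U^\vee\otimes R\pi_*L^\vee)=0$.
* By (1) and (2), the bimodule map $M\to\operatorname{Hom}_X(E,N)\to\operatorname{Hom}_Y(E,G)$ induces $H^*M\cong\operatorname{Ext}^*_Y(E,G)$.

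Thus $E\oplus G$ is the required complex. ∎

## 4. Directed algebras

Call a finite-dimensional DG algebra $A$ **directed** if it has closed orthogonal idempotents $e_1,\dots,e_n$ of degree 0, with sum 1, such that $e_iAe_j=0$ for $i<j$ and each $S_i=e_iAe_i$ is a separable algebra.

The opposite of a directed algebra is directed, with the order reversed. A tensor product of two directed algebras is directed, with idempotents $\sum_{i+j=t}e_i\otimes e'_j$.

A **cell module** over $A$ is a DG module whose underlying graded module and differential have the form
$$M=\bigoplus_iM_i,\qquad M_i=H_i\otimes_{S_i}e_iA,\qquad d(H_i)\subset M_{>i}:=\bigoplus_{j>i}M_j,$$
where $H_i$ is a finite-dimensional graded $S_i$-module. Since the $S_i$ are semisimple, the filtration by the $M_{>i}$ shows that $M$ is strictly perfect.

**Lemma 4.** *Over a directed algebra, every module $N$ with finite-dimensional total cohomology receives a quasi-isomorphism from a cell module.*

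*Proof.* We use descending induction on $i$, starting with $M_{>n}=0$. Suppose that we have a map $M_{>i}\to N$ whose cone $C$ has $Ce_j$ acyclic for all $j>i$.

Put $H_i=H^*(Ce_i)$, which is finite-dimensional. As $S_i$ is semisimple, we can choose cocycle representatives $S_i$-linearly. This gives a chain map $H_i\otimes_{S_i}e_iA\to C$. It is a quasi-isomorphism after multiplication by $e_j$ for every $j\ge i$. Its cone is the cone of a map $M_{>i-1}\to N$, where $M_{>i-1}=M_i\oplus M_{>i}$ is again a cell module. When we reach $M_{>0}$, the cone is acyclic. ∎

**Proposition 5.** *Let $G_1,\dots,G_n$ be a separable semi-exceptional collection in the derived category of a DG algebra $\Gamma$, with all $\operatorname{Ext}^*(G_i,G_j)$ finite-dimensional. There is a directed algebra $A$ that is realized both by a $\Gamma$-module $P\cong\bigoplus G_i$ and by a bounded complex of vector bundles on a good scheme.*

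*Proof.* For $n=0$, take $A=0$ and the scheme $\operatorname{Spec}k$. Suppose that $A$ and $P$ have been found for $G_1,\dots,G_{n-1}$. Put $S=\operatorname{Ext}^*(G_n,G_n)$.

First we make the action of $S$ strict. Take $G_n$ h-projective, and let $B=\tau_{\le0}\operatorname{Hom}(G_n,G_n)$. Then $G_n$ is a $(B,\Gamma)$-bimodule, and $B\to S$ is a quasi-isomorphism of DG algebras. So $G_n$ is isomorphic, in the derived category of $(B,\Gamma)$-bimodules, to an h-injective $(S,\Gamma)$-bimodule $G$. This $G$ realizes $S$ and is h-injective over $\Gamma$.

The $(S,A)$-bimodule $\operatorname{Hom}(P,G)$ has finite-dimensional cohomology $\operatorname{Ext}^*(P,G)$. Lemma 4, applied to $S^{\mathrm{op}}\otimes A$, gives a quasi-isomorphism $M\to\operatorname{Hom}(P,G)$ from a cell module.

The algebra $\begin{pmatrix}A&0\\ M&S\end{pmatrix}$ is directed, and $P\oplus G$ realizes it by (∗). The bimodule $M$ is strictly perfect over $S^{\mathrm{op}}\otimes A$, and hence over $A$. So Proposition 3 realizes the same algebra on a good scheme. ∎

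## 5. Proof of (a)

The radical $J$ is graded. Indeed, the top-degree components of its elements span a nilpotent ideal of dimension $\dim J$, which must be $J$. Therefore
$$I=\{x\in J: dx\in J\}$$
is a nilpotent DG ideal.

If $x+dy$, with $x,y\in J$, is a cocycle in $J_+/I$, then $dx\in J$. So $x\in I$, and the cocycle is the boundary of $y$. Thus $R/I\to R/J_+$ is a quasi-isomorphism, and $\operatorname{perf}(R/I)\simeq\operatorname{perf}S$ with $S$ separable.

Choose $n\ge1$ with $I^n=0$, and put $I^a=R$ for $a\le0$. Let $\Gamma$ be the finite-dimensional DG algebra of $n\times n$ matrices with entries
$$e_i\Gamma e_j=I^{j-i}/I^j.$$
Matrix multiplication is well defined because $I^aI^b\subset I^{a+b}$ for all integers $a,b$. The rows
$$Q_i=e_i\Gamma=\bigoplus_{j=1}^nI^{j-i}/I^j$$
form a chain of h-projective modules $0=Q_0\subset Q_1\subset\dots\subset Q_n$. The last one realizes $e_n\Gamma e_n=R$.

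The algebra $R$ acts on each $Q_i$ by left multiplication, and $IQ_i\subset Q_{i-1}$. Hence $R/I$ acts on $\Delta_i=Q_i/Q_{i-1}$. Since $\Delta_ie_j=I^{j-i}/I^{j-i+1}$, we have
$$\operatorname{Ext}^*(Q_j,\Delta_i)=H^*(\Delta_ie_j)=\begin{cases}0,&j<i,\\ H^*(R/I),&j=i.\end{cases}$$
The triangles $Q_{j-1}\to Q_j\to\Delta_j$ now give
$$\operatorname{Ext}^*(\Delta_j,\Delta_i)=0\quad(j<i),\qquad \operatorname{Ext}^*(\Delta_i,\Delta_i)\xrightarrow{\ \sim\ }H^*(R/I).$$
The last map is evaluation at $e_i$, so it is inverse to the action map. Thus $\Delta_i$ realizes $R/I$.

It follows that $\langle\Delta_i\rangle\simeq\operatorname{perf}S$ has a classical generator $G_i$ with $\operatorname{Ext}^*(G_i,G_i)=S$. Then $G_n,\dots,G_1$ is a full separable semi-exceptional collection in $\operatorname{perf}\Gamma$. Its total Ext spaces are finite-dimensional because $\Gamma$ is. Proposition 5 gives a good scheme $V$ and a complex $E$ with
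$$\operatorname{perf}\Gamma\simeq\operatorname{perf}A\simeq\langle E\rangle\subset\operatorname{perf}V.$$
Let $\mathcal E$ be the image of $Q_n$. Then $\operatorname{REnd}(\mathcal E)$ is quasi-isomorphic to $R$. ∎

The construction obtains $V$ from a point in $n$ steps. Each step replaces $X$ by one projective bundle over some $X\times Z\times\mathbb P^m$, with the same $Z$ throughout.

## 6. Proofs of (b) and (c)

By Morita theory and Proposition 5, $\operatorname{perf}V\simeq\operatorname{perf}A$ for a directed algebra $A$. Since $\mathcal C$ is idempotent complete, it corresponds to $\langle M\rangle$ for any classical generator $M$ of $\mathcal C$. By Lemma 4 we may take $M=\bigoplus M_i$ to be a cell module. Then
$$R=\operatorname{Hom}_A(M,M)$$
is finite-dimensional, and $\mathcal C\simeq\operatorname{perf}R$.

**Proof of (b).** As graded spaces,
$$\operatorname{Hom}_A(M_i,M_j)=\operatorname{Hom}_{S_i}(H_i,\ H_j\otimes_{S_j}e_jAe_i).$$
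This is zero for $j<i$, and it is $\operatorname{End}_{S_i}(H_i)$ for $j=i$. So $R$ is block triangular with semisimple diagonal blocks, and its radical $J$ is the off-diagonal part.

On the subquotient $M_i=H_i\otimes_{S_i}e_iA$, an element of $R$ acts as some $\varphi\otimes1$, and the differential acts as $1\otimes d$. These operators commute in the graded sense, so $dR\subset J$. Hence $J_+=J$ and
$$R/J_+=\operatorname{End}_S(H),\qquad S=\prod S_i,\quad H=\bigoplus H_i,$$
with zero differential. Therefore $\operatorname{perf}(R/J_+)\simeq\langle H\rangle=\operatorname{perf}S'$, where $S'$ is the product of the simple factors of $S$ that act nontrivially on $H$. The algebra $S'$ is separable. ∎

**Proof of (c).** Choose $M$ to be the image of the free module under the given equivalence $\operatorname{perf}R\simeq\mathcal C$. Smoothness is invariant under quasi-isomorphism, so we may assume that
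$$R=\operatorname{Hom}_A(M,M)=M\otimes_AM^\vee,\qquad M^\vee=\operatorname{Hom}_A(M,A).$$

We claim that $\mathcal C$ is right admissible if and only if $M^\vee$ is a perfect right $R$-module. If $M^\vee$ is perfect, then $\operatorname{RHom}_A(M,-)$ maps $\operatorname{perf}A$ to $\operatorname{perf}R$ and gives the right adjoint. Conversely, if a right adjoint sends $A$ to $N\in\mathcal C$, then $M^\vee\cong\operatorname{RHom}_A(M,N)$ is perfect. This proves the claim. Applying the duality $(-)^\vee$, we see likewise that $\mathcal C$ is left admissible if and only if $M$ is a perfect left $R$-module.

Suppose that $R$ is smooth, that is, $R\in\langle R\otimes_kR\rangle$ as a bimodule. Then every finite-dimensional $R$-module $N$ satisfies $N=N\otimes^{\mathbf L}_RR\in\langle N\otimes_kR\rangle$, so it is perfect. The same holds for left modules. In particular $M^\vee$ and $M$ are perfect, and $\mathcal C$ is admissible.

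Conversely, suppose that $\mathcal C$ is admissible. Lemma 4, applied to $A^{\mathrm{op}}\otimes A$, shows that $A\in\langle A\otimes_kA\rangle$ as a bimodule. Applying $M\otimes^{\mathbf L}_A-\otimes^{\mathbf L}_AM^\vee$ gives $R\in\langle M\otimes_kM^\vee\rangle$. Since $M$ and $M^\vee$ are perfect over $R$, the bimodule $M\otimes_kM^\vee$ is perfect. So $R$ is smooth. ∎

These two proofs use only that $\operatorname{perf}V$ is a proper, idempotent complete, pretriangulated DG category with a full separable semi-exceptional collection. Together with (a), they therefore also prove the abstract characterization [O20, Cor. 2.20].

## Appendix: the hypothesis over a perfect field

The following fact is not used above. It shows that (a) applies to every finite-dimensional DG algebra over a perfect field. The argument is a variant of [O20, Props. 2.15–2.16].

*If the underlying ungraded algebra of $B=R/J_+$ is separable, then $R$ has separable semisimple part.*

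*Proof.* Let $B_0$ be $B$ with zero differential. Choose a separability element $\sum a_i\otimes b_i$, so that $\sum a_ib_i=1$ and $\sum xa_i\otimes b_i=\sum a_i\otimes b_ix$ for all $x$. Replacing it by its degree 0 component preserves these identities. In particular, every graded $B_0$-module is projective, and hence semisimple.

Put $\delta=\sum d(a_i)b_i$. Applying $u\otimes v\mapsto d(u)v$ to the second identity gives
$$dx=\delta x-(-1)^{|x|}x\delta.$$
Since $d^2=0$, the element $\delta^2$ is central. It is nilpotent because it has degree 2, so it is zero. Thus $B=\operatorname{Hom}_{B_0}(N,N)$, where $N$ is $B_0$ with differential $x\mapsto\delta x$.

By semisimplicity, $N$ is the sum of $H^*N$ and a contractible module. Hence $\operatorname{perf}B\simeq\langle G\rangle$, where $G$ contains one copy of each simple graded summand of $H^*N$ up to shift. The algebra $\operatorname{Ext}^*(G,G)$ is a product of finite-dimensional graded division algebras. It lies in degree 0, since homogeneous elements of other degrees are nilpotent. It is separable because it is the endomorphism algebra of a finite-dimensional module over a separable algebra. ∎

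## References

[BDM] M. Ballard, A. Duncan, P. McFaddin, *On derived categories of arithmetic toric varieties*, arXiv:1709.03574.

[Bo] A. Bodzenta, *DG categories and exceptional collections*, Proc. Amer. Math. Soc. 143 (2015), 1909–1923.

[BV] A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. 3 (2003), 1–36.

[ES] D. Eisenbud, F.-O. Schreyer, *Relative Beilinson monad and direct image for families of coherent sheaves*, arXiv:math/0506391.

[Ke] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994), 63–102.

[KL] A. Kuznetsov, V. Lunts, *Categorical resolutions of irrational singularities*, Int. Math. Res. Not. 2015, no. 13, 4536–4625.

[LS] V. Lunts, O. Schnürer, *Smoothness of equivariant derived categories*, Proc. London Math. Soc. 108 (2014), 1226–1276.

[O92] D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992), 852–862.

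[O15] D. Orlov, *Geometric realizations of quiver algebras*, arXiv:1503.03174.

[O16] D. Orlov, *Smooth and proper noncommutative schemes and gluing of DG categories*, Adv. Math. 302 (2016); arXiv:1402.7364.

[O20] D. Orlov, *Finite-dimensional differential graded algebras and their geometric realizations*, Adv. Math. 366 (2020), 107096; arXiv:1907.08162.

[RRV] T. Raedschelders, A. Rizzardo, M. Van den Bergh, *New examples of non-Fourier–Mukai functors*, arXiv:1912.03555.

[RS] T. Raedschelders, G. Stevenson, *Proper connective differential graded algebras and their geometric realizations*, Eur. J. Math. 8 (2022), 574–598; arXiv:1903.02849.

[St] The Stacks Project, chapter *Differential Graded Sheaves*.
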